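\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{{\hspace*{\fill}$\square$\\}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Jac{\mathrm{Jac}}
\def\rk{\mathrm{rank}\,}
\def\dist{\mathrm{dist}}
\def\M{\mathcal{M}}
\def\Hor{\mathcal{H}}

\begin{document}

\title{Triangles of hamiltonian flows and the $C^0$-rigidity of the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove three results on the question of whether a smooth uniform limit of Poisson structures is Poisson. The first says that a failure of the Jacobi identity in the limit forces a fixed open set to be displaced with vanishing Hofer energy. The second says that the limit is Poisson wherever the rank drops by at most two. In particular, Poisson structures form a $C^0$-closed set on every manifold of dimension at most five, and Poisson structures of rank at most four do so in every dimension. The third is an energy inequality on closed manifolds which involves only the $C^0$-norm of the Poisson tensor. It implies that, on a closed manifold of any dimension, a smooth uniform limit of nondegenerate Poisson structures is Poisson, however much it degenerates.
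\end{abstract}

\tableofcontents

\section{Introduction}

A bivector field $\pi$ on a manifold $M$ is a Poisson structure when its Jacobiator
\begin{equation}\label{eq:jac}
\Jac_\pi(f,g,h)=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}
\end{equation}
vanishes. This is a quadratic first order equation, so it is preserved by $C^1$-limits. The subject of this paper is the following.

\begin{question}\label{q:main}
Suppose that Poisson structures $\pi_k$ converge, uniformly on compact sets, to a smooth bivector field $\pi$. Is $\pi$ Poisson?
\end{question}

The answer is yes if the first derivatives of the $\pi_k$ are bounded. It is also yes if $\pi$ is nondegenerate, because the equation then becomes the linear one $d(\pi^{-1})=0$. In general, however, the Jacobiator is not even weakly continuous. On $\R^4$, the bivector fields
$$k^{-1/2}\big(\cos(kx_4)\,\partial_4\wedge\partial_1+\sin(kx_4)\,\partial_2\wedge\partial_3\big)$$
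tend uniformly to zero, while $\Jac(x_1,x_2,x_3)=-\cos^2(kx_4)$. The difficulty in Question \ref{q:main} lies in the directions in which the rank drops in the limit, since there the symplectic leaves of $\pi_k$ are under no control. We first recall the relevant earlier work and then outline our results.

\medskip

{\bf $C^0$-rigidity for a fixed bracket.} By the Eliashberg--Gromov theorem, symplectomorphisms are $C^0$-closed among diffeomorphisms. The $C^0$-rigidity of the Poisson bracket of functions was established by Cardin--Viterbo \cite{CV}, Entov--Polterovich \cite{EP}, Humili\`ere \cite{Hu} and Buhovsky \cite{Bu}, who asks which other multilinear differential operators are rigid \cite[Question 1.3.1]{Bu}. For Poisson manifolds, Joksimovi\'c \cite{Jo} proved that Poisson diffeomorphisms are $C^0$-closed. More recently, Cardona and Gironella \cite{CG} proved the $C^0$-rigidity of coisotropic submanifolds.

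In all these works the Poisson tensor is fixed, so a symplectic ball in a leaf can be chosen once and for all. In Question \ref{q:main} the leaves change with $k$, and even their dimension may differ from the rank of $\pi$. We have not found the question treated in the literature.

\medskip

{\bf Triangles.} Our constructions resemble Cabrera's non-perturbative description \cite{Ca} of the local symplectic groupoid of a Poisson structure. There, the multiplication and its generating function are built from triangles whose edges are hamiltonian flows. An edge $X$ is located by its \emph{average}, following Karasev's equation \cite{Ka}
\begin{equation}\label{eq:kar}
\int_0^1X(u)\,du=x,\qquad \dot X^i=\pi^{ij}(X)p_j .
\end{equation}
Flows and averages depend continuously on $\pi$ in the $C^0$-topology. In \cite{Ca} the triangles are closed up, and \eqref{eq:kar} is solved, by the implicit function theorem, on neighborhoods which may shrink as $k\to\infty$. We also use triangles and averages, but with topological arguments, which work at a fixed scale.

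\smallskip

\underline{\textsc{First main result:}} (Theorem \ref{thm:displace}) If $\Jac_\pi$ does not vanish at $x_0$, then a fixed neighborhood of $x_0$ is displaced by $\pi_k$-hamiltonian isotopies whose Hofer length tends to zero.

\medskip

{\bf Limits in which the rank drops by two.} It remains to bound displacement energies from below, uniformly in $k$. We prove a splitting theorem whose size depends only on $C^0$-bounds, and we show that a foliation of a cube by surfaces always has a large leaf.

\smallskip

\underline{\textsc{Second main result:}} (Theorem \ref{thm:rank}, Corollary \ref{cor:five}) If $\rk\pi_k\leq\rk\pi(x_0)+2$ near $x_0$, then $\Jac_\pi$ vanishes at $x_0$. Consequently, Question \ref{q:main} has a positive answer on every manifold of dimension at most five, and on every manifold when the $\pi_k$ have rank at most four.

\smallskip

Here $M$ need not be compact, and the $\pi_k$ may have arbitrary singularities.

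\medskip

{\bf Relation to the Poisson sigma model: closed manifolds.} In \cite[\S5]{Ca}, the average in \eqref{eq:kar} reappears as the way to evaluate solutions of the Poisson sigma model. Our evaluation of pseudoholomorphic curves is similar.

\smallskip

\underline{\textsc{Third main result:}} (Theorems \ref{thm:energy} and \ref{thm:closed}) On a closed manifold, displacing a small ball of radius $\rho$ for a nondegenerate Poisson structure $P$ requires energy at least $c\rho^2/\|P\|_{C^0}$. Consequently, every smooth uniform limit of nondegenerate Poisson structures on a closed manifold is Poisson. On orientable manifolds, both statements extend to Poisson structures integrated by compact symplectic groupoids.

\medskip

{\bf Scope.} These results settle Question \ref{q:main} in dimensions at most five, and in the cases above in all dimensions. They do not cover arbitrary sequences whose rank drops by four or more.

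\section{Notation and basic definitions}\label{sec:not}

All manifolds and tensors are smooth, and $n=\dim M$. We write $\pi_k\to\pi$ for uniform convergence on compact sets. For any bivector field we set $\{f,g\}=\pi(df,dg)$ and $X_f=\{f,\cdot\}$. The flow of a compactly supported, possibly time dependent, function $H$ is denoted $\phi^t_H$. On a symplectic manifold our convention is $i_{X_H}\omega=dH$, so that the matrices of $\pi$ and $\omega$ are mutually inverse. The norm $|\pi|$ is the operator norm of $\pi^\sharp$.

When $\pi$ is Poisson, hamiltonian flows preserve the bracket, and hence
\begin{equation}\label{eq:comp}
\begin{aligned}
\phi^t_F\circ\phi^t_G\quad&\text{is the flow of}\quad F_t+G_t\circ(\phi^t_F)^{-1},\\
(\phi^t_F)^{-1}\circ\phi^t_G\quad&\text{is the flow of}\quad (G_t-F_t)\circ\phi^t_F .
\end{aligned}
\end{equation}
The \emph{Hofer length} of $H$ is
$$E(H)=\int_0^1(\max H_t-\min H_t)\,dt\ \leq\ 2\sup|H|.$$
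We say that $H$ \emph{displaces} a set $U$ if $\phi^1_H(U)\cap U=\emptyset$. The results that we quote from symplectic topology and dimension theory are stated in Appendix \ref{app}.

\section{Triangles and the Jacobi identity}\label{sec:tri}

In this section we turn the Jacobi identity into a statement about flows. Let $\pi$ be any bivector field and let $f,g\in C_c^\infty(M)$. We form a triangle whose first two edges are the flows of $f$ and $g$. Its third edge is the flow of
$$K_t=f+g\circ\phi_f^{-t},$$
and its \emph{defect} is the isotopy
$$\theta_t=(\phi^t_K)^{-1}\circ\phi^t_f\circ\phi^t_g .$$
If $\pi$ is Poisson then $\theta_t=\mathrm{id}$, by \eqref{eq:comp}. In that case, up to signs, the three edges are induced by the curves in the graph of the groupoid multiplication which are used in \cite[\S2.2, \S3.4]{Ca} to compute the generating function.

\begin{lemma}\label{lem:defect}
For any $h\in C^\infty(M)$ and $x\in M$,
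$$h(\theta_t(x))=h(x)-\tfrac{t^2}{2}\Jac_\pi(f,g,h)(x)+O(t^3).$$
\end{lemma}
\begin{proof}
The isotopy $\phi_f^t\circ\phi_g^t$ is generated by $X_f+(\phi^t_f)_*X_g$. Hence $\theta_t$ is generated by $(\phi^t_K)^*Z_t$, where
$$Z_t=(\phi_f^t)_*X_g-X_{g\circ\phi_f^{-t}} .$$
We have $Z_0=0$ and $\partial_tZ_t|_{t=0}=X_{\{f,g\}}-[X_f,X_g]$. This last vector field sends $h$ to $-\Jac_\pi(f,g,h)$.
\end{proof}

We now compare the triangle of $\pi$ with those of the approximating structures.

\begin{theorem}\label{thm:displace}
Let $\pi_k\to\pi$ with $\pi_k$ Poisson, and suppose that $\Jac_\pi$ does not vanish at $x_0$. Let $U_1$ be an open neighborhood of $x_0$. Then there are a compact neighborhood $U$ of $x_0$ and compactly supported hamiltonians $H^k$, with $\sup|H^k|\to0$, such that for all large $k$:
\begin{enumerate}
\item the $\pi_k$-flow of $H^k$ keeps $U$ inside $U_1$ for $t\in[0,1]$;
\item $H^k$ displaces $U$ with respect to $\pi_k$.
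\end{enumerate}
\end{theorem}
\begin{proof}
Choose $f,g,h$ supported in a chart, with $\Jac_\pi(f,g,h)(x_0)\neq0$. By Lemma \ref{lem:defect}, there are a small $t_0\in(0,1]$ and a compact neighborhood $U$ of $x_0$ such that
$$\theta_t(U)\subset U_1\ \text{ for }0\leq t\leq t_0,\qquad \theta_{t_0}(U)\cap U=\emptyset .$$
Denote by $\phi^{k,t}$ the flows defined by $\pi_k$, and put
$$\theta^k_t=(\phi^{k,t}_K)^{-1}\circ\phi_f^{k,t}\circ\phi_g^{k,t}.$$
Here $K$ is still the function defined by the limit $\pi$.

The functions $f,g,K$ are fixed and compactly supported. Their $\pi_k$-hamiltonian vector fields therefore converge uniformly to the Lipschitz vector fields defined by $\pi$. By Gr\"onwall's inequality, the flows and their inverses converge uniformly, and so $\theta^k_t\to\theta_t$ uniformly in $(t,x)$.

Since $\pi_k$ is Poisson, \eqref{eq:comp} shows that $\theta^k_t$ is the $\pi_k$-flow of
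$$\big(g\circ\phi_f^{k,-t}-g\circ\phi_f^{-t}\big)\circ\phi^{k,t}_K ,$$
which tends uniformly to zero. We obtain $H^k$ by rescaling the time interval $[0,t_0]$ to $[0,1]$.
\end{proof}

\begin{remark} (The role of uniformity.)
For a fixed bracket, playing small hamiltonians against an energy--capacity inequality is a standard argument, going back to Hofer \cite{Ho} and used in \cite{CV,Hu,Jo}. It gives no contradiction here by itself, because the displacement energy of $U$ depends on $k$. The next two sections supply the missing uniform bounds.
\end{remark}

\section{Limits in which the rank drops by at most two}\label{sec:rank}

In this section we find, over any given neighborhood of $x_0$, symplectic balls of a fixed size in coverings of pieces of leaves of $\pi_k$. We first treat the directions in which $\pi(x_0)$ is nondegenerate, and then the transverse ones.

\subsection{Splitting neighborhoods of uniform size}\label{sub:split}

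Let $(b,z)$ be coordinates on $\R^{2r}\times\R^m$, with $n=2r+m$. Let $\sigma_0$ be the standard symplectic form on $\R^{2r}$, and let $\pi_0$ be its inverse, seen as a constant bivector on $\R^n$. We write
$$B_\rho=\{|b|<\rho\},\qquad W_\rho=\{|b|<\rho,\ |z|<\rho\},\qquad V=\{|z|<R/2\}\subset\R^m .$$
Consider a Poisson structure $P$ on $W_R$ with
\begin{equation}\label{eq:near}
|P-\pi_0|\leq\eta .
\end{equation}
The small constant $\eta$ and the constants $C$ in this subsection depend only on $n$.

The matrix $\{b^i,b^j\}$ is invertible, and its inverse $\tau$ satisfies $|\tau-\sigma_0|\leq C\eta$. The vector fields $X_{b^i}$ span a connection $\Hor$ on the projection $(b,z)\mapsto b$. Its horizontal lifts have the form
$$v\mapsto(v,\Gamma v),\qquad|\Gamma|\leq C\eta .$$
Each slice $\{b=\text{const}\}$ inherits the transverse Poisson structure $Q$, whose matrix is the Schur complement of $\{b^i,b^j\}$ in $P$. Thus
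\begin{equation}\label{eq:Q}
\rk P=2r+\rk Q,\qquad|Q|\leq1 .
\end{equation}
A leaf of $P$ meets the slices in symplectic submanifolds, whose components are the leaves of $Q$. Their symplectic orthogonal is $\Hor$, and on $\Hor$ the symplectic form is given by $\tau$ (see \cite{We,Vo}). We denote by $Q_0$ the restriction of $Q$ to $\{0\}\times V\simeq V$.

Parallel transport along the rays $t\mapsto tb$ moves $z$ by at most $C\eta|b|$. It therefore defines an open embedding
$$\Phi:B_R\times V\to W_R ,$$
whose image contains $W_{R/4}$. Horizontal curves stay in leaves of $P$. By \eqref{eq:Q}, it follows that the leaves of $\Phi^*P$ are the products $B_R\times L$, where $L$ is a leaf of $Q_0$. We denote the symplectic form of such a leaf by $\omega$, and that of $L$ by $\omega_L$.

The next lemma is the Moser proof of Weinstein's splitting theorem (compare \cite{FM}), arranged so that no derivative of $P$ enters the estimates.

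\begin{lemma}\label{lem:split}
Assume that $Q_0$ has constant rank and let $\rho\leq R/10$. Let $\tilde L$ be the universal cover of a leaf $L$ of $Q_0$, and let $\tilde L_\rho\subset\tilde L$ be the preimage of $\{|z|<\rho\}$. Then there is a symplectic embedding
$$(B_\rho\times\tilde L_\rho,\ \sigma_0+\omega_L)\hookrightarrow(B_R\times\tilde L,\ \omega)$$
whose image is mapped into $W_{2\rho}$ by the covering map followed by $\Phi$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ and $\tau'$ be the connection and the horizontal form, pulled back to $B_R\times V$ by $\Phi$. Rays are horizontal, that is, $\Gamma'(b,z)b=0$. For $s\in[0,1]$ put $m_s(b,z)=(sb,z)$ and
$$\omega_s=m_s^*\omega+(1-s^2)\sigma_0\qquad\text{on }B_R\times L .$$
Then $\omega_0=\sigma_0+\omega_L$ and $\omega_1=\omega$. The closed form $\omega_s$ is nondegenerate on the fibers. Its horizontal lifts are $(v,s\Gamma'(sb,z)v)$, and its horizontal part is
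$$\tau_s=\sigma_0+s^2\big(\tau'(sb,z)-\sigma_0\big).$$
Since $|\tau_s-\sigma_0|\leq C\eta$, the form $\omega_s$ is symplectic.

The Euler field $\mathcal E=b^i\partial_{b^i}$ is horizontal, so $i_{\mathcal E}\omega=\tau'(b,db)$. Cartan's formula then gives
$$\partial_s\omega_s=d\lambda_s,\qquad \lambda_s=s\big(\tau'(sb,z)-\sigma_0\big)(b,db).$$
The form $\lambda_s$ vanishes on vertical vectors. Hence the Moser vector field is
$$Y_s=\big(v_s,\ s\Gamma'(sb,z)v_s\big),\qquad\text{where }\tau_s(v_s,\cdot)=-\lambda_s .$$
In particular $|v_s|\leq C\eta|b|$. This formula defines a smooth vector field on all of $B_R\times V$, tangent to the leaves.

Let $(b(s),z(s))$ be a trajectory with $|b(0)|,|z(0)|<\rho$. As long as it is defined, $|b(s)|<2\rho$. The curve $(sb(s),z(s))$ has velocity $(b+sv_s,\ s\Gamma'(sb,z)v_s)$, and this vector is horizontal because $\Gamma'(sb,z)b=0$. So
$$c(s)=\Phi(sb(s),z(s))$$
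is a horizontal curve in $W_R$, starting at $(0,z(0))$, whose projection to $\R^{2r}$ has length at most $3\rho$. Its $z$-coordinate therefore stays within $C\eta\rho$ of $z(0)$. By the definition of $\Phi$, the same holds for $z(s)$.

Thus the trajectory stays in a compact subset of $B_R\times V$, it exists up to $s=1$, and $c(1)\in W_{2\rho}$. The required embedding is the time one map of the lift of $Y_s$ to $B_R\times\tilde L$.
\end{proof}

\subsection{Compact transverse leaves}

Compact leaves of $Q_0$, including its zeros, can be handled by integration by parts.

\begin{lemma}\label{lem:compact}
Let $\pi_k$ be Poisson structures on $W_R$ satisfying \eqref{eq:near} and converging uniformly to $\pi$. Assume that $\pi,f,g,h$ are smooth up to the boundary and that $\Jac_\pi(f,g,h)\geq c>0$. Then, for large $k$, the transverse structure $Q_0$ of $\pi_k$ has no compact leaf in $V$.
\end{lemma}
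\begin{proof}
Suppose that $L$ is a compact leaf, and let $\nu$ be the Liouville measure of $\Lambda=\Phi(B_R\times L)$. By Stokes' theorem, all fibers of $b:\Lambda\to B_R$ have the same symplectic volume $A$ (with $A=1$ if $L$ is a point). Since $\tau$ is close to $\sigma_0$, the density of $b_*\nu$ lies between $A/2$ and $2A$.

Fix a nonzero function $\chi=\chi(b)\geq0$ with compact support in $B_R$. It has compact support on $\Lambda$, so for every smooth $F$,
$$\int_\Lambda\chi\,\{f,F\}_k\,d\nu=-\int_\Lambda\{f,\chi\}_k\,F\,d\nu ,$$
where $\{,\}_k$ is the bracket of $\pi_k$. We take $F=\{g,h\}_\pi-\{g,h\}_k$ and sum over cyclic permutations of $f,g,h$. Using the Jacobi identity for $\pi_k$, we obtain
$$\int_\Lambda\chi\sum_{\rm cyc}\{f,\{g,h\}_\pi\}_k\,d\nu=-\sum_{\rm cyc}\int_\Lambda\{f,\chi\}_k\big(\{g,h\}_\pi-\{g,h\}_k\big)\,d\nu .$$
The left side is at least $(c-o(1))\frac A2\int\chi\,db$, while the right side is $A\cdot o(1)$. These error terms do not depend on $L$, so $k$ cannot be large.
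\end{proof}

\subsection{Large leaves of foliations by surfaces}

The following statement is a waist inequality for foliations. Lengths and areas are induced from $\R^m$, and no bound on the derivatives of the foliation is assumed.

\begin{proposition}\label{prop:waist}
Let $V\subset\R^m$ be an open set containing the cube $J=(-2,2)^m$, and let $\mathcal F$ be a smooth foliation of $V$ by noncompact surfaces. Then there is a leaf $L$ such that some component of the preimage of $J$ in the universal cover $\tilde L$ has area at least $1/6400$.
\end{proposition}

The idea is that otherwise the leaves look like trees, and the cube could be collapsed to a space of dimension $m-1$. The use of level sets of a distance function for this purpose comes from Gromov \cite{Gr}. See Balitskiy--Berdnikov \cite{BB} for families of fibers of a map.

\medskip

\begin{proof}
Put $\delta=1/20$, so that $1/6400=\delta^2/16$, and put $I=[-1,1]^m$ and $J'=[-3/2,3/2]^m$. Suppose that the conclusion fails.

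The fundamental group of a noncompact surface is free. So if a component of $L\cap J$ contained a loop which is essential in $L$, its lifts to $\tilde L$ would be infinite coverings, of infinite area. Hence every component of $L\cap J$ has area less than $\delta^2/16$, and every embedded circle in it bounds a disc in $L$. Below, $d$ and $\dist$ denote distances within a leaf.

\smallskip

\emph{Step 1: discs with short boundary.} Call a closed disc $D$ in the leaf of $x$ \emph{good for $x$} if
$$x\in D,\qquad\delta<\dist(x,\partial D)<4\delta,\qquad\mathrm{length}(\partial D)<\delta/4 .$$
We claim that every $x\in J'$ has a good disc.

The closed ball of radius $4\delta$ about $x$ in its leaf $L$ is compact and lies in $J$. Choose a smooth function $u$ on $L$ with $|u-d(x,\cdot)|<\delta/2$ and $|\nabla u|\leq2$. By the coarea formula, there is a regular value $t\in(2\delta,3\delta)$ whose level set has length at most $\delta/8$. Let $N$ be the component of $\{u\leq t\}$ containing $x$. It is a compact surface, and each of its boundary circles bounds a disc in $L$. If none of these discs contained $N$, their union with $N$ would be compact and open in $L$, which is impossible. So one of them contains $N$, and it is good for $x$.

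A good disc $D$ has a product neighborhood $D\times T\hookrightarrow V$, where $T$ is a closed $(m-2)$-ball and each $D\times\{y\}$ lies in a leaf \cite[Ch.~IV]{CL}. The nearby discs are good for the nearby points. By compactness we obtain:
\begin{itemize}
\item a number $\Delta$ such that each $x\in J'$ has a good disc of diameter at most $\Delta$ in its leaf;
\item a compact set $K\subset V$, which is a finite union of products $D\times T$ with $\partial D\times T\subset J'$, and which contains a good disc for each $x\in I$.
\end{itemize}

\emph{Step 2: no leaf is contained in $K$.} Such a leaf would be complete and noncompact, so it would contain a minimizing geodesic ray $\gamma$. Each point of $\gamma$ lies in a compact disc $D\times\{y\}$ of the leaf, whose boundary the ray must later cross. So $x=\gamma(t)\in J'$ for some $t>\Delta$.

Take a good disc for $x$ of diameter at most $\Delta$. The ray crosses its boundary both before time $t-\delta$ and after time $t+\delta$. The two crossing points are then at distance greater than $2\delta$. But they lie on a circle of length less than $\delta/4$, a contradiction.

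\smallskip

\emph{Step 3: a function with small level components.} By Step 2 and compactness, there are a number $\ell$ and a compact set $O\subset V\setminus K$ such that each $x\in I$ is joined to $O$ by a leafwise path of length at most $\ell$. Choose a continuous, compactly supported $\kappa\geq0$ on $V$ with $\kappa=\ell+1$ on $K$ and $\kappa=0$ on $O$. Define
$$w(x)=\inf\big\{\mathrm{length}(\gamma)+\kappa(\gamma(1))\ :\ \gamma\text{ a leafwise path with }\gamma(0)=x\big\}.$$
Paths lift to nearby leaves, so $w$ is upper semicontinuous. A path may be stopped when it first reaches $\{\kappa=0\}$, so the Arzel\`a--Ascoli theorem shows that the infimum is attained and that $w$ is lower semicontinuous. Thus $w$ is continuous. It is $1$-Lipschitz on leaves, and $w\leq\ell$ on $I$.

Let $x\in I$, put $c=w(x)$, and let $D\subset K$ be good for $x$. If $x'\in D$ and $w(x')<\ell+1$, then a minimizing path from $x'$ ends outside $K$, so it crosses $\partial D$. Therefore
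\begin{equation}\label{eq:w}
w(x')\geq\dist(x',\partial D)+\min_{\partial D}w .
\end{equation}
Taking $x'=x$ gives $\min_{\partial D}w<c-\delta$, and hence $w<c-\delta/2$ on $\partial D$. On the other hand, the Lipschitz property gives $w>c-5\delta$ on $\partial D$. By \eqref{eq:w}, every $x'\in D$ with $w(x')\leq c+\delta$ then lies within $6\delta$ of $\partial D$.

Consequently, if $D\times T$ is a sufficiently thin product neighborhood, the compact set
$$N_x=\{x'\in D\times T:\ |w(x')-c|\leq\delta/4\}$$
is a neighborhood of $x$, it misses $\partial D\times T$, and its Euclidean diameter is less than $14\delta<1$.

\smallskip

\emph{Step 4: dimension.} Call two points equivalent if they lie in the same connected component of a level set of the restriction of $w$ to a leaf. Since $N_x$ misses $\partial D\times T$, it is a union of equivalence classes. These classes are the components of the fibers of the map
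$$(\mathrm{pr}_T,w):N_x\to\R^{m-1}.$$
By Theorem \ref{thm:dim}(1), the equivalence relation is closed on $N_x$, and the quotient of $N_x$ has dimension at most $m-1$.

Cover $I$ by finitely many sets $N_x$, and let $Y$ be the quotient of their union. The relation is closed on this union, so $Y$ is compact and metrizable. By Theorem \ref{thm:dim}(2), $\dim Y\leq m-1$. The fibers of $I\to Y$ have diameter less than $1$. Pulling back a fine open cover of $Y$ of multiplicity at most $m$, we get an open cover of $I$ of multiplicity at most $m$ by sets of diameter less than $1$. This contradicts Theorem \ref{thm:dim}(3).
\end{proof}

\subsection{The rigidity theorem}

We can now put the pieces together.

\begin{theorem}\label{thm:rank}
Let $\pi_k\to\pi$ with $\pi_k$ Poisson, and let $x_0\in M$. Suppose that
$$\rk\pi_k\leq\rk\pi(x_0)+2$$
on some fixed neighborhood of $x_0$, for infinitely many $k$. Then $\Jac_\pi$ vanishes at $x_0$.
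\end{theorem}
\begin{proof}
We pass to a subsequence satisfying the rank bound, and suppose that $\Jac_\pi(f,g,h)(x_0)>0$. Choose coordinates $(b,z)$ centered at $x_0$ in which $\pi(x_0)=\pi_0$. Choose $R$ so small that, on the closure of $W_R$, the rank bound holds, $\Jac_\pi(f,g,h)>0$ and $|\pi-\pi_0|\leq\eta/2$. For large $k$, Subsection \ref{sub:split} then applies to $P=\pi_k$.

Theorem \ref{thm:displace}, with $U_1=W_{R/4}$, provides $U$ and $H^k$. Fix $\rho\leq R/10$ with $W_{2\rho}\subset U$. Note that $\rho$ does not depend on $k$.

Let $k$ be large. By \eqref{eq:Q}, the transverse structure $Q_0$ has rank at most two. By Lemma \ref{lem:compact}, it has no zeros and no compact leaves. So it defines a foliation of $V$ by noncompact surfaces.

We apply Proposition \ref{prop:waist}, after rescaling, to the cube inscribed in $\{|z|<\rho\}$. It gives a leaf $L$ and a connected open subset of $\tilde L_\rho$ of Euclidean area at least
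$$a=\frac{\rho^2}{25600\,m}.$$
Since $|Q_0|\leq1$, its symplectic area is also at least $a$. A connected surface contains embedded discs of any area smaller than its own. Hence, by Lemma \ref{lem:split}, $(B_R\times\tilde L,\omega)$ contains a closed symplectic ball $\mathcal B$ of capacity $a/2$ lying over $U$.

The $\pi_k$-flow of $H^k$ keeps $U$ inside $W_{R/4}$, hence inside the image of $\Phi$, and it is tangent to the leaves. So the flow of the pullback of $H^k$ to $B_R\times\tilde L$ is defined on $\mathcal B$ up to time one. It displaces $\mathcal B$, because $H^k$ displaces $U$. We multiply this pullback by a compactly supported cutoff function which equals one near the trace of $\mathcal B$. Theorem \ref{thm:LM} then gives
$$a/4\leq2\sup|H^k| .$$
This is false for large $k$.
\end{proof}

\begin{corollary}\label{cor:five}
Let $\pi_k\to\pi$ with $\pi_k$ Poisson.
\begin{enumerate}
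\item If all $\pi_k$ have rank at most four, then $\pi$ is Poisson.
\item If $\dim M\leq5$, then $\pi$ is Poisson.
\item In any dimension, $\Jac_\pi$ vanishes at every point where $\pi$ has corank at most three.
\end{enumerate}
\end{corollary}
\begin{proof}
The Jacobiator vanishes at the zeros of $\pi$. At all other points $\pi$ has rank at least two, so Theorem \ref{thm:rank} gives (1), and (2) is a special case. For (3), the hypothesis of Theorem \ref{thm:rank} holds because ranks are even.
\end{proof}

\section{Relation to the Poisson sigma model: closed manifolds}\label{sec:closed}

In this section we allow the rank to drop arbitrarily and use compactness instead. Throughout, $M\subset\R^N$ is a closed connected submanifold with the induced metric. We fix $\rho_0>0$ such that the nearest point projection to $M$ is defined and smooth on the $\rho_0$-neighborhood of $M$.

\begin{definition}
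An {\bf essential closed realization} of a Poisson structure $P$ on $M$ is a Poisson map $\mu:(S,\omega)\to(M,P)$ such that $S$ is a closed symplectic manifold and $\mu^*:H^n(M;\Q)\to H^n(S;\Q)$ is nonzero.
\end{definition}

If $P$ is nondegenerate, we can take $\mu=\mathrm{id}$. If $M$ is orientable and $P$ is integrated by a compact Hausdorff symplectic groupoid, we can take its source map, since this map has the unit embedding as a section.

\subsection{Motivation}

A map $u$ from a surface into $S$ projects to a map $X=\mu\circ u$ into $M$, which we regard as the position field of the Poisson sigma model. We shall impose on $u$ a perturbed Cauchy--Riemann equation. With no control on the derivatives of $P$, small energy does not make the image of $X$ small, since the image may have long thin spikes. So the value of $X$ at a point says little about where the curve is.

The average of $X$, as in \eqref{eq:kar} and \cite[\S5.2]{Ca}, does locate most of the curve, by the Poincar\'e inequality. This use of averages is also familiar from the degree theory of Brezis and Nirenberg \cite{BN}. We shall prescribe the average by a degree argument. The equation itself is the one commonly used to estimate displacement energies, see e.g.\ \cite{Oh}.

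\subsection{An energy inequality depending only on the $C^0$-norm}

We first choose an almost complex structure which makes $\mu$ uniformly Lipschitz.

\begin{lemma}\label{lem:J}
Let $\mu:(S,\omega)\to(M,P)$ be a Poisson map with $S$ closed, and let $|P|\leq\Lambda$ with $\Lambda>0$. Then there is an $\omega$-compatible almost complex structure $J$ such that
$$|d\mu(v)|^2\leq2\Lambda\,\omega(v,Jv)\qquad\text{for all }v\in TS .$$
\end{lemma}
\begin{proof}
Let $g_M$ be the metric of $M$, let $g_S$ be any metric on $S$, and put $g=\mu^*g_M+\epsilon g_S$. Define $A$ by $g(Av,v')=\omega(v,v')$. Then $A^{-1}$ is $g$-skew, so its norm equals its spectral radius. Up to sign, it is the matrix product $\omega^{-1}g$.

As $\epsilon\to0$, this product tends uniformly to $\omega^{-1}\,d\mu^{T}g_M\,d\mu$. The nonzero eigenvalues of the latter are those of
$$d\mu\,\omega^{-1}d\mu^Tg_M=Pg_M ,$$
so they have modulus at most $\Lambda$. Hence $|A^{-1}|_g\leq2\Lambda$ for small $\epsilon$.

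Take $J=A|A|^{-1}$. Then $\omega(v,Jv)=g(|A|v,v)\geq g(v,v)/2\Lambda$, and $g(v,v)\geq|d\mu(v)|^2$.
\end{proof}

\begin{theorem}\label{thm:energy}
There is an absolute constant $c>0$ with the following property. Let $P$ be a Poisson structure on $M$ with $|P|\leq\Lambda$ which has an essential closed realization. If $H$ displaces a ball
$$U=\{y\in M:|y-x|\leq\rho\},\qquad x\in M,\quad\rho\leq\rho_0,$$
then $E(H)\geq c\rho^2/\Lambda$.
\end{theorem}
\begin{proof}
Put $E=E(H)$ and $\varepsilon=\sqrt{\Lambda E}$. We assume that $\varepsilon/\rho$ is smaller than a suitable absolute constant and derive a contradiction. Below, $C$ denotes absolute constants, $J$ is given by Lemma \ref{lem:J}, and $|v|_J^2=\omega(v,Jv)$.

\smallskip

\emph{Step 1: the equation.} Fix $0<\delta<1/4$. Reparametrize $H\circ\mu$ in time to obtain a hamiltonian $G_t$ on $S$, with $t\in\R/\mathbb Z$, which is supported in $0<t<\delta$. It has the same time one map as $H\circ\mu$, and $E(G)\leq E$. Choose a compactly supported function $\chi:\R\to[0,1]$ which equals one on $[0,1]$ and is monotone on either side of this interval.

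For $\lambda\in[0,1]$ we consider maps $u:S^2\to S$ which are $J$-holomorphic near the poles and, on the cylinder $\R\times\R/\mathbb Z\subset S^2$, satisfy
\begin{equation}\label{eq:floer}
\partial_su+J\big(\partial_tu-\lambda\chi(s)X_{G_t}(u)\big)=0 .
\end{equation}
Their graphs are the holomorphic sections for an almost complex structure $J_\lambda$ on $S^2\times S$. For this structure the projection to $S^2$ is holomorphic and the fibers carry $J$. All the $J_\lambda$ are tamed by the sum of $\omega$ and a large area form on $S^2$ (see \cite[\S8.1]{MS}).

Let $\M_\lambda$ be the space of genus zero stable $J_\lambda$-holomorphic maps with one marked point in the class $[S^2\times\mathrm{pt}]$, and let $\M$ be the union of these spaces. Each element consists of one section $u$ together with spheres in fibers. The total $\omega$-area is zero and the fiber spheres have nonnegative area, so $\int u^*\omega\leq0$. Integrating by parts in \eqref{eq:floer}, we get
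\begin{equation}\label{eq:E}
\iint|\partial_su|_J^2\,ds\,dt=\int u^*\omega-\lambda\iint\chi'(s)\,G_t(u)\,ds\,dt\ \leq\ E .
\end{equation}

\emph{Step 2: the average.} Put $X=\mu\circ u:S^2\to\R^N$. On $[0,1]\times[\delta,1]$ the map $u$ is $J$-holomorphic. By \eqref{eq:E} and Lemma \ref{lem:J},
\begin{equation}\label{eq:dir}
\int_{[0,1]\times[\delta,1]}|dX|^2\leq4\varepsilon^2 .
\end{equation}
Let $\bar X$ be the average of $X$ over $D=[0,1]\times[1/4,3/4]$. The Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
\int_D|X-\bar X|^2\leq C\varepsilon^2 .
\end{equation}
In particular, $\bar X$ lies within $C\varepsilon<\rho_0$ of $M$. Projecting it to $M$, we obtain a map
$$\mathrm{av}:\M\to M .$$
This map is continuous. Indeed, under Gromov convergence the sections converge locally uniformly outside a finite set, and $X$ is bounded.

\smallskip

\emph{Step 3: the average takes the value $x$ on $\M_1$.} For $\lambda=0$, all curves in our class are constant sections. They are regular, and $\M_0=S^2\times S$. On $\M_0$, the evaluation $\mathrm{ev}:\M\to S^2\times S$ at the marked point is the identity, and $\mathrm{av}$ is the projection to $S$ followed by $\mu$.

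Take $\alpha\in H^n(M;\Q)$ with $\mu^*\alpha\neq0$. By Poincar\'e duality, there is $\beta\in H^*(S^2\times S;\Q)$ such that $\mathrm{av}^*\alpha\cup\mathrm{ev}^*\beta$ evaluates nontrivially on $[\M_0]$. By Theorem \ref{thm:vfc}, the restriction of this class to $\M_1$ is nonzero.

On the other hand, $\alpha$ restricts to zero on $M\setminus\{x\}$. So $\mathrm{av}(\M_1)$ must contain $x$. We fix a curve in $\M_1$ with average $x$, and let $u$ be its section. Then $|\bar X-x|\leq C\varepsilon$.

\smallskip

\emph{Step 4: an almost closed trajectory.} By \eqref{eq:E}, \eqref{eq:dir}, \eqref{eq:poin} and Chebyshev's inequality, there is $s\in[0,1]$ at which the following three estimates hold:
$$\int_\delta^1|\partial_tX|^2dt\leq C\varepsilon^2,\qquad\int_{1/4}^{3/4}|X-\bar X|^2dt\leq C\varepsilon^2,\qquad\int_0^\delta|\partial_tu-X_{G_t}|_J^2\,dt\leq CE .$$
The first two show that $|X(s,t)-x|\leq C\varepsilon\leq\rho$ for all $t\in[\delta,1]$. So both $X(s,0)=X(s,1)$ and $X(s,\delta)$ belong to $U$.

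By the third estimate and the Cauchy--Schwarz inequality, the path
$$t\mapsto(\phi_G^t)^{-1}u(s,t),\qquad0\leq t\leq\delta,$$
has length at most $C'\sqrt\delta$. The constant $C'$ depends on $H$, $\mu$ and $J$. It does not depend on $\delta$, because $\phi^t_G$ is a reparametrization of a fixed isotopy.

Since $\mu$ is Poisson, $\mu\circ\phi^\delta_G=\phi^1_H\circ\mu$. It follows that $X(s,\delta)$ lies within $C''\sqrt\delta$ of $\phi^1_H(X(s,0))$, with $C''$ independent of $\delta$. Letting $\delta\to0$, we find that the compact sets $U$ and $\phi^1_H(U)$ are at distance zero. This contradicts the assumption that $H$ displaces $U$.
\end{proof}

\subsection{Rigidity on closed manifolds}

\begin{theorem}\label{thm:closed}
Let $M$ be closed and connected, and let $\pi_k\to\pi$, where each $\pi_k$ is a Poisson structure with an essential closed realization. Then $\pi$ is Poisson. In particular, on a closed manifold every smooth uniform limit of nondegenerate Poisson structures is Poisson.
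\end{theorem}
\begin{proof}
The norms $|\pi_k|$ are bounded by some $\Lambda$. If $\Jac_\pi$ did not vanish at a point, Theorem \ref{thm:displace} would give a fixed ball displaced by hamiltonians $H^k$ with $E(H^k)\to0$. This contradicts Theorem \ref{thm:energy}. For the last statement we work on each component of $M$.
\end{proof}

{\bf Final remarks.}
\begin{itemize}
\item The realizations in Theorem \ref{thm:closed} may depend on $k$, and no bound is required on their dimension, topology or volume.
\item The two rigidity theorems use their hypotheses in different ways. Theorem \ref{thm:rank} is local, and it relies on the topology of surfaces through Proposition \ref{prop:waist}. Theorem \ref{thm:closed} is global: compactness is what prevents the spikes of a curve from leaving the manifold.
\item By Theorem \ref{thm:displace}, extending Theorem \ref{thm:energy} to all Poisson structures on a closed manifold would answer Question \ref{q:main} for all closed manifolds. Our method would need a degree theory for holomorphic curves in the leaves of a singular foliation, which we do not have.
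\end{itemize}

\appendix

\section{Appendix: results quoted from the literature}\label{app}

The \emph{capacity} of a standard symplectic ball is the area of its intersection with a complex line through the center.

\begin{theorem}[Lalonde--McDuff \cite{LM}]\label{thm:LM}
Let $N$ be any symplectic manifold, not necessarily compact. If a compactly supported hamiltonian $H$ displaces a symplectically embedded closed ball of capacity $a$ in $N$, then $E(H)\geq a/2$.
\end{theorem}

\begin{theorem}[Virtual classes, {\cite[\S5, \S9]{Pa}}]\label{thm:vfc}
Let $(J_\lambda)_{\lambda\in[0,1]}$ be a smooth path of tame almost complex structures on a closed symplectic manifold. Let $\M_\lambda$ be the space of genus zero stable $J_\lambda$-holomorphic maps with one marked point in a fixed homology class, and let $\M$ be the union of these spaces, with the Gromov topology.

Then there are linear functionals on the rational \v Cech cohomology of $\M_0$ and of $\M_1$ which agree on classes restricted from $\M$. If $\M_0$ consists of regular curves with smooth domain and no automorphisms, the first functional is evaluation on its fundamental class.
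\end{theorem}

\begin{theorem}[Dimension theory, \cite{HW,Wh}]\label{thm:dim}
\begin{enumerate}
\item[]
\item Let $N$ be a compact metric space and let $q:N\to\R^d$ be continuous. Lying in the same component of a fiber of $q$ is a closed equivalence relation. The quotient is compact and metrizable, and it maps to $\R^d$ with totally disconnected fibers. Hence it has covering dimension at most $d$.
\item A compact metric space which is a finite union of closed subsets of dimension at most $d$ has dimension at most $d$.
\item (Lebesgue) If an $m$-cube is covered by finitely many open sets, none of which meets two opposite faces, then some point lies in at least $m+1$ of them.
\end{enumerate}
\end{theorem}

\end{document}
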